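# A short proof of the solvability of Beltrami equations under integral conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ryazanov, Srebro and Yakubov on strong ring solutions of degenerate Beltrami equations with integral constraints on the tangential dilatation. It rests on the classical measurable Riemann mapping theorem and three elementary lemmas. No existence or convergence theorem for degenerate equations is used. The extended Lehto theorem, on which the original proof depends, is obtained along the way.

## 1. Introduction

The Beltrami equation with bounded dilatation is treated in [Ah] and [LV]. For the degenerate case see [Le], [Da], [BJ], [GMSV], [IM] and the monographs [AIM], [GRSY]. Our aim is to simplify the proof of the main existence theorem of [RSY₄]. Sections 2 and 3 contain the three lemmas, and Section 4 contains the proof. Section 5 gives a short argument for the necessity of the integral condition. Section 6 compares the proof with earlier ones.

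Throughout, $D\subset\mathbb C$ is a domain and $\mu:D\to\mathbb C$ is measurable with $|\mu|<1$ a.e. The **Beltrami equation** is
$$f_{\bar z}=\mu(z)f_z. \tag{1.1}$$
Its **dilatation** and its **tangential dilatation** with respect to $z_0\in\mathbb C$ are
$$K_\mu(z)=\frac{1+|\mu(z)|}{1-|\mu(z)|},\qquad K^T_\mu(z,z_0)=\frac{\left|1-\frac{\overline{z-z_0}}{z-z_0}\,\mu(z)\right|^2}{1-|\mu(z)|^2}. \tag{1.2}$$
They satisfy $1/K_\mu\le K_\mu^T\le K_\mu$ a.e.

We write $B(z_0,r)$ for an open disk, $A(z_0,r_1,r_2)$ for the ring $0<r_1<|z-z_0|<r_2$, and $dm$ for area. Let $\Gamma(X,Y,G)$ be the family of paths joining $X$ to $Y$ in $G$. The **modulus** $M(\Gamma)$ is the infimum of $\int\rho^2dm$ over the **admissible** $\rho$, that is, the Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all locally rectifiable $\gamma\in\Gamma$.

Let $f:D\to f(D)\subset\mathbb C$ be a homeomorphism that is absolutely continuous on lines (**ACL**), satisfies (1.1) a.e., and has $f^{-1}\in W^{1,2}_{loc}$. It is a **strong ring solution** if
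$$M(\Gamma)\le\int_{A\cap D}K^T_\mu(z,z_0)\,\eta^2(|z-z_0|)\,dm \tag{1.3}$$
for $A=A(z_0,r_1,r_2)$ and all measurable $\eta:(r_1,r_2)\to[0,\infty]$ with integral $1$, in both of the following cases:

**(a)** $z_0\in D$, $r_2<\operatorname{dist}(z_0,\partial D)$, and $\Gamma=\Gamma(fC_1,fC_2,\overline{\mathbb C})$, where $C_j=\partial B(z_0,r_j)$;

**(b)** $z_0\in\partial D$ and $\Gamma=\Gamma(fC_1,fC_2,fD)$, where $C_1\subset D\cap\overline{B(z_0,r_1)}$ and $C_2\subset D\setminus B(z_0,r_2)$ are continua.

The **inverse** of a non-decreasing function $\Phi$ is $\Phi^{-1}(\tau)=\inf\{t:\Phi(t)\ge\tau\}$, with $\inf\emptyset=\infty$. The result to be proved is Theorem 4.1 of [RSY₄].

**Theorem 1.4.** *Let $K_\mu\in L^1_{loc}(D)$. Assume that for each $z_0\in D$ there are a neighborhood $U$ of $z_0$, a non-decreasing convex function $\Phi:[0,\infty)\to[0,\infty]$ and a number $\Delta>\Phi(0)$, all depending on $z_0$, such that*
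$$\int_U\Phi\big(K^T_\mu(z,z_0)\big)\,dm<\infty \tag{1.5}$$
*and*
$$\int_\Delta^\infty\frac{d\tau}{\tau\,\Phi^{-1}(\tau)}=\infty. \tag{1.6}$$
*Then (1.1) has a strong ring solution.*

Apart from basic properties of Sobolev functions, the proof uses only the following classical theorem; see [Ah], [LV] or Chapters 3 and 5 of [AIM].

**Measurable Riemann mapping theorem.** *If $\nu$ is measurable in $\mathbb C$ and $\|\nu\|_\infty<1$, there is a quasiconformal homeomorphism $h$ of $\mathbb C$ onto $\mathbb C$ with $h_{\bar z}=\nu h_z$ a.e. that takes two prescribed points to $0$ and $1$. Both $h$ and $h^{-1}$ belong to $W^{1,2}_{loc}$, preserve null sets, are differentiable with positive Jacobian a.e., and obey the change of variables formula.*

## 2. On the integral conditions

A **weight** on $(r_1,r_2)$, where $0<r_1<r_2<\infty$, is a bounded measurable function $\eta\ge0$ that vanishes outside this interval and has integral $1$. Its **energy** at $z_0$ is
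$$E(z_0,\eta)=\int_DK_\mu^T(z,z_0)\,\eta^2(|z-z_0|)\,dm. \tag{2.1}$$
The hypotheses (1.5) and (1.6) enter only through the following property of $z_0$:
$$\text{for every }\varepsilon>0\text{ there is a weight }\eta\text{ with } r_2<\varepsilon\text{ and }E(z_0,\eta)<\varepsilon. \tag{2.2}$$

**Lemma 2.3.** *Conditions (1.5) and (1.6) imply (2.2).*

*Proof.* Put $Q(z)=K^T_\mu(z,z_0)$, and let $N$ be the integral in (1.5). Since $Q>0$ a.e., $\Phi$ is finite at some positive point. By convexity it is continuous at $0$, so $c:=\Phi^{-1}(\Delta)>0$. Thus the integrand in (1.6) is bounded and the divergence occurs at infinity. In particular, $\Phi^{-1}(\tau)<\infty$ for all finite $\tau$.

Take any $r_2$ so small that $B(z_0,r_2)\subset U$ and $r_2^{-2}\ge2\Delta$. For $r<r_2$ set $\lambda=\lambda(r)=2\Phi^{-1}(r^{-2})\ge2c$. If $t\ge\lambda$, convexity gives
$$r^{-2}\le\Phi(\lambda)\le\Phi(0)+\frac\lambda t\,\Phi(t)\le\frac{r^{-2}}2+\frac\lambda t\,\Phi(t).$$
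Hence
$$t\le\lambda\,\big(1+2r^2\Phi(t)\big)\qquad\text{for all }t\ge0. \tag{2.4}$$
With $\psi(r)=1/(r\lambda(r))$, $r=|z-z_0|$ and $t=Q(z)$, this yields $Q\psi^2\le\psi/r+\Phi(Q)/c$. Therefore
$$\int_{A(z_0,r_1,r_2)}Q\psi^2\,dm\le2\pi I+\frac Nc,\qquad I:=\int_{r_1}^{r_2}\psi\,dr=\frac14\int_{r_2^{-2}}^{r_1^{-2}}\frac{d\tau}{\tau\Phi^{-1}(\tau)}.$$
As $r_1\to0$ we have $I\to\infty$, so the energy of the weight $\psi/I$ on $(r_1,r_2)$ tends to $0$. ∎

The next two remarks are not needed for Theorem 1.4.

**Remark 2.5.** Let $K_\mu\in L^1_{loc}(D)$, and let $q(r)$ be the mean of $K_\mu^T(\cdot,z_0)$ on the circle $|z-z_0|=r$. Then (2.2) also follows from the **Lehto condition**
$$\int_0^\delta\frac{dr}{r\,q(r)}=\infty\qquad\text{for some }\delta<\operatorname{dist}(z_0,\partial D). \tag{2.6}$$
Indeed, by the Schwarz inequality $1/q(r)$ is at most the mean of $K_\mu$ on the same circle, so the divergence occurs at $0$. Fix any $r_2<\delta$, let $\psi_k=\min\{k,1/(rq)\}$ on $(1/k,r_2)$, and let $I_k$ be its integral. Then $I_k\to\infty$. Since $rq\psi_k^2\le\psi_k$, the weight $\psi_k/I_k$ has energy at most $2\pi/I_k$.

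**Remark 2.7.** For any non-decreasing $\Phi$, the number $1/\Phi^{-1}(\tau)$ is the integral of $t^{-2}$ over $\{t:\Phi(t)\ge\tau\}$. Fubini's theorem therefore gives
$$\int_\Delta^\infty\frac{d\tau}{\tau\,\Phi^{-1}(\tau)}=\int_0^\infty\log^+\frac{\Phi(t)}\Delta\,\frac{dt}{t^2}. \tag{2.8}$$
In particular, (1.6) holds whenever $\int_1^\infty t^{-2}\log^+\Phi(t)\,dt=\infty$.

## 3. Connection with the Dirichlet integral

We regard gradients of real functions as complex numbers. For $|\nu|<1$ and $\xi\in\mathbb C$ put
$$\|\xi\|^2_\nu=\frac{|\xi-\nu\bar\xi|^2}{1-|\nu|^2},\qquad\text{so that}\qquad\|\xi\|_\nu^2\le K_\nu|\xi|^2.$$

**Lemma 3.1.** *Let $h:\mathbb C\to\mathbb C$ be quasiconformal with coefficient $\nu$, and let $u:\mathbb C\to\mathbb R$ be Lipschitz. Then $v=u\circ h^{-1}$ belongs to $W^{1,2}_{loc}$, and for every measurable set $S$*
$$\int_{h(S)}|\nabla v|^2\,dm=\int_S\|\nabla u\|_\nu^2\,dm. \tag{3.2}$$

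*Proof.* A Lipschitz function of a $W^{1,2}_{loc}$ mapping belongs to $W^{1,2}_{loc}$. At almost every point, $u$ and $h$ are differentiable and $J_h=|h_z|^2(1-|\nu|^2)>0$. Put $\xi=\nabla u$ at such a point. The chain rule and the formula for the inverse of a $2\times2$ matrix give
$$|\nabla v|\circ h=\frac{|Dh\,(i\xi)|}{J_h}=\frac{|h_z|\,|\xi-\nu\bar\xi|}{J_h}.$$
Thus $(|\nabla v|^2\circ h)\,J_h=\|\xi\|_\nu^2$ a.e., and a change of variables gives (3.2). ∎

To a point $z_0$ and a weight $\eta$ on $(r_1,r_2)$ we attach the Lipschitz **radial function**
$$u(z)=\int_0^{|z-z_0|}\eta(r)\,dr. \tag{3.3}$$
It equals $0$ for $|z-z_0|\le r_1$ and $1$ for $|z-z_0|\ge r_2$. Its gradient is $\eta(|z-z_0|)\,(z-z_0)/|z-z_0|$ a.e., so by (1.2)
$$\int_D\|\nabla u\|_\mu^2\,dm=E(z_0,\eta). \tag{3.4}$$

**Lemma 3.5.** *Let $v\in W^{1,2}_{loc}(\mathbb C)$ be continuous. Suppose that $v=0$ on a connected set $X$ and $v=1$ on an unbounded connected set $Y$. Then for all $a,a'\in X$ and $b\in Y$*
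$$2|a'-a|^2\le|b-a|^2\left(\exp\Big(\pi\int_{\mathbb C}|\nabla v|^2dm\Big)-1\right). \tag{3.6}$$

*Proof.* By symmetry we may assume $|b-a|\le|b-a'|$, because the inequality for the point nearer to $b$ implies the other one. Let $w_0=(a+b)/2$, $r=|b-a|/2$ and $R=|a'-w_0|$. By the parallelogram law,
$$2R^2+2r^2=|a'-a|^2+|a'-b|^2\ge|a'-a|^2+4r^2,$$
that is, $R^2/r^2\ge1+2|a'-a|^2/|b-a|^2$.

Every circle $\sigma_t=\partial B(w_0,t)$ with $r<t<R$ meets both $X$ and $Y$. For a.e. $t$ the function $v$ is absolutely continuous on $\sigma_t$, and then
$$4\le\Big(\int_{\sigma_t}|\nabla v|\,ds\Big)^2\le2\pi t\int_{\sigma_t}|\nabla v|^2ds.$$
Dividing by $2t$ and integrating, we obtain $\pi\int|\nabla v|^2dm\ge\log(R^2/r^2)$. This proves (3.6). ∎

## 4. Sufficient conditions for existence

By Lemma 2.3, Theorem 1.4 is contained in the following statement.

**Theorem 4.1.** *If $K_\mu\in L^1_{loc}(D)$ and (2.2) holds at every $z_0\in D$, then (1.1) has a strong ring solution.*

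*Proof.* Let $\mu_n=\mu$ on $\{z\in D:K_\mu(z)\le n\}$ and $\mu_n=0$ in the rest of $\mathbb C$. Fix distinct points $p_0,p_1\in D$. Let $f_n:\mathbb C\to\mathbb C$ be quasiconformal with coefficient $\mu_n$ and with $f_n(p_0)=0$, $f_n(p_1)=1$. Put $g_n=f_n^{-1}$.

Almost everywhere in $D$ we have $\mu_n\to\mu$ and $K_{\mu_n}\le K_\mu$. So Lemma 3.1 and dominated convergence give
$$\lim_{n\to\infty}\int_{f_n(S)}|\nabla(u\circ g_n)|^2dm=\int_S\|\nabla u\|^2_\mu\,dm<\infty \tag{4.2}$$
for every Lipschitz $u$ and every compact $S\subset D$.

Let $z_0\in D$, and let $\eta$ be a weight with $r_2<\operatorname{dist}(z_0,\partial D)$. Then $E=E(z_0,\eta)$ is positive and finite. For the radial function (3.3), the Dirichlet integral of $u\circ g_n$ over $\mathbb C$ tends to $E$, by (4.2) and (3.4). Apply Lemma 3.5 to $u\circ g_n$ with $X=f_n(B(z_0,r_1))$ and $Y=f_n(\mathbb C\setminus B(z_0,r_2))$. For all large $n$ we obtain
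$$|f_n(z)-f_n(z_0)|\le\sqrt{e^{\pi E}-1}\;|f_n(\zeta)-f_n(z_0)|\qquad\text{whenever } |z-z_0|<r_1,\ |\zeta-z_0|\ge r_2. \tag{4.3}$$
Here the factor $2$ in (3.6) absorbs the difference between the Dirichlet integral and its limit.

*Step 1. A subsequence converges.* Let $z_0\in D$ and $\varepsilon>0$. By (2.2) we can choose $\eta$ in (4.3) so that $r_2<|p_0-p_1|/2$ and the square root is at most $\varepsilon$. One of $p_0,p_1$ can then serve as $\zeta$. Hence, for large $n$,
$$|f_n(z)-f_n(z_0)|\le\varepsilon\,\big(1+|f_n(z_0)|\big),\qquad z\in B(z_0,r_1). \tag{4.4}$$
With $\varepsilon=1/2$, this shows that the sequence $(f_n)$ is bounded either at every point of $B(z_0,r_1)$ or at none. Since $D$ is connected and $f_n(p_0)=0$, it is bounded at every point of $D$. Now (4.4), with $\varepsilon$ arbitrary, gives equicontinuity at every point.

By the Arzelà–Ascoli theorem we may assume that $f_n\to f$ locally uniformly in $D$. The limit is continuous, with $f(p_0)=0$ and $f(p_1)=1$.

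*Step 2. The limit is injective.* Suppose that $f(z_0)=f(\zeta)$ with $\zeta\ne z_0$. Take any weight with $r_2$ smaller than both $|\zeta-z_0|$ and $\operatorname{dist}(z_0,\partial D)$. Letting $n\to\infty$ in (4.3) shows that $f$ is constant near $z_0$. So a fiber of $f$ with more than one point is both open and closed in $D$. This is impossible, because $f$ is not constant.

*Step 3. The inverses converge to $g=f^{-1}$.* Let $B$ be a disk centered at $z_0$ with $\overline B\subset D$. Let $V$ be the open disk centered at $f(z_0)$ of radius $\frac12\operatorname{dist}(f(z_0),f(\partial B))>0$. For large $n$, the disk $V$ contains $f_n(z_0)$ and misses $f_n(\partial B)$. Since $g_n(V)$ is connected, it lies in $B$.

If $w\in V$, every limit point $z\in\overline B$ of the sequence $g_n(w)$ satisfies $f(z)=w$, by uniform convergence. Thus $V\subset f(\overline B)$ and $g_n\to g$ pointwise on $V$. As $B$ can be arbitrarily small, $f(D)$ is open and $f$ is a homeomorphism.

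*Step 4. The inverse belongs to $W^{1,2}_{loc}$.* Let $W$ be open with compact closure in $f(D)$. Cover it by finitely many of the disks $V$. This gives a compact set $S\subset D$ with $W\subset f_n(S)$ for large $n$.

For Lipschitz $u$, the functions $u\circ g_n$ converge to $u\circ g$ pointwise and boundedly on $W$. By (4.2) their gradients are bounded in $L^2(W)$. Hence $u\circ g\in W^{1,2}(W)$. Weak lower semicontinuity of the norm, followed by an exhaustion of $f(D)$, gives
$$\int_{f(D)}|\nabla(u\circ g)|^2dm\le\int_D\|\nabla u\|_\mu^2\,dm. \tag{4.5}$$
Taking for $u$ the two coordinate functions, we see that $g\in W^{1,2}_{loc}(f(D))$.

*Step 5. The ring inequalities hold.* It suffices to prove (1.3) for bounded $\eta$. Indeed, a general $\eta$ can be replaced by $\min\{\eta,k\}/I_k$, where the normalizing integrals $I_k$ tend to $1$. We may also assume that $E=E(z_0,\eta)$ is finite.

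Let $u$ be the radial function (3.3) and put $v=u\circ g$. In both cases (a) and (b), $v$ is continuous in $f(D)$, with $v=0$ on $fC_1$ and $v=1$ on $fC_2$. By (4.5) and (3.4), $\int_{f(D)}|\nabla v|^2dm\le E$.

Let $0<\varepsilon<1/2$. A partition of unity and mollification provide $\tilde v\in C^\infty(f(D))$ with $|\tilde v-v|<\varepsilon$ and $\|\nabla\tilde v-\nabla v\|_2<\varepsilon$. The function $\rho=|\nabla\tilde v|/(1-2\varepsilon)$, extended by zero, is admissible for $\Gamma(fC_1,fC_2,fD)$.

In case (a), a path from $fC_1$ to $fC_2$ in $\overline{\mathbb C}$ starts in the open set $f(B(z_0,r_2))$, whose boundary is $fC_2$. It therefore has a subpath in $\Gamma(fC_1,fC_2,fD)$, and $\rho$ is admissible in this case too. So in both cases
$$M(\Gamma)\le\frac{(\sqrt E+\varepsilon)^2}{(1-2\varepsilon)^2},$$
and (1.3) follows as $\varepsilon\to0$.

*Step 6. The limit solves the equation.* Let $B$ be a disk with $\overline B\subset D$, and put $\varphi_n=(f_n)_z/\sqrt{K_\mu}$. Then $|\varphi_n|^2\le J_{f_n}$, so $\int_B|\varphi_n|^2dm$ is at most the area of $f_n(B)$, which is bounded. Along a subsequence, $\varphi_n\to\varphi$ weakly in $L^2(B)$. Also $\sqrt{K_\mu}\in L^2(B)$, and $\mu_n\sqrt{K_\mu}\to\mu\sqrt{K_\mu}$ in the norm of $L^2(B)$. Consequently, in the sense of distributions,
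$$(f_n)_z=\sqrt{K_\mu}\,\varphi_n\to\sqrt{K_\mu}\,\varphi,\qquad(f_n)_{\bar z}=\mu_n\sqrt{K_\mu}\,\varphi_n\to\mu\sqrt{K_\mu}\,\varphi .$$
These limits belong to $L^1(B)$ and are the distributional derivatives $f_z$ and $f_{\bar z}$. Thus $f\in W^{1,1}_{loc}(D)$ and (1.1) holds a.e. Being continuous, $f$ is ACL. ∎

Remark 2.5 now gives the extended Lehto theorem, which is quoted in [RSY₄] as Theorem 1.14.

**Corollary 4.6.** *If $K_\mu\in L^1_{loc}(D)$ and (2.6) holds at every $z_0\in D$, then (1.1) has a strong ring solution.*

## 5. Necessity of the integral condition

Formula (2.8) also shortens the proof of the converse result, Theorem 5.1 of [RSY₄]. We state it in contrapositive form. Convexity is not needed.

**Theorem 5.1.** *Let $\Phi:[0,\infty)\to[0,\infty]$ be non-decreasing, with $\int_1^\infty t^{-2}\log^+\Phi(t)\,dt<\infty$. Then there is a coefficient $\mu$ in the unit disk $\mathbb D$ with $K_\mu,\ \Phi(K_\mu)\in L^1(\mathbb D)$ for which (1.1) has no homeomorphic ACL solution.*

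*Proof.* The function $\Phi$ is finite. Replacing it by $\Phi(t)+t$ preserves the hypothesis, so we may assume $\Phi(t)\ge t$. Fix $\Delta>\Phi(2)$ and put $K(r)=\frac12\Phi^{-1}(\Delta/r)$ for $0<r<1$. Then $1\le K(r)\le\Phi(K(r))<\Delta/r$, so $K(|z|)$ and $\Phi(K(|z|))$ are integrable in $\mathbb D$. By (2.8),
$$\int_0^1\frac{dr}{rK(r)}=2\int_\Delta^\infty\frac{d\tau}{\tau\Phi^{-1}(\tau)}<\infty.$$
Hence
$$h(z)=\frac z{|z|}\exp\int_0^{|z|}\frac{dr}{rK(r)}$$
is a bounded, locally bi-Lipschitz, sense-preserving homeomorphism of $\mathbb D\setminus\{0\}$ with no limit at $0$. Its tangential stretching is $K(|z|)$ times its radial stretching. So $\mu=h_{\bar z}/h_z$ has $K_\mu(z)=K(|z|)$.

A homeomorphic ACL solution $f$ in $\mathbb D$ would be locally quasiconformal in $\mathbb D\setminus\{0\}$, with the same coefficient as $h$. Then $h\circ f^{-1}$ would be bounded and holomorphic in a punctured neighborhood of $f(0)$. The singularity would be removable, and $h$ would have a limit at $0$, a contradiction. ∎

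## 6. Historical comments and final remarks

Divergence conditions such as (2.6) go back to Lehto [Le]. David [Da] treated exponentially integrable dilatations. Subexponential conditions were studied in [BJ], [GMSV] and [IM]. Ring solutions and Corollary 4.6 are due to Ryazanov, Srebro and Yakubov [RSY₁], [RSY₃]. Condition (2.2) is a form of their general criteria with radial test functions, cf. [RSY₂], so we claim no novelty for the statement of Theorem 4.1. The radial example in Section 5 is of the kind used in [IM] and [RSY₄].

Several ingredients of the proof are also known.

- Truncation of $\mu$ and the identity (3.2) are standard.
- Lemma 3.5 is a crude form of the capacity estimates of Teichmüller and Loewner. Its proof by circles that meet both sets is classical; see Theorem 10.12 and Section 11 of [Va].
- Deducing injectivity from a comparison of three image points goes back to Brakalova and Jenkins [BJ]. The version closest to Step 2 is Lemma 4.1 of [RS], which uses the extremal property of the Teichmüller ring.
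- The connectedness argument of Step 3 appears in Section 3 of [RS]. For the $W^{1,2}$ bound on the inverses, compare Proposition 4 of [GRSeY].

The simplification consists in following the functions $u\circ g_n$ instead of the moduli of image rings. The established route, see [RSY₃], [GRSY] and [RS], needs a modulus inequality for the approximations, distortion estimates in the spherical metric, and separate convergence theorems for injectivity, Sobolev regularity and the ring property. The later approach to the ring property in [GRY] passes through the theory of lower $Q$-homeomorphisms.

Here the single inequality (4.3), derived from the parallelogram law and the Schwarz inequality, gives boundedness, equicontinuity and injectivity in the Euclidean metric. The single limit relation (4.2) then gives both the regularity of $f^{-1}$ and the ring inequalities, at interior and boundary points alike. Finally, the pointwise inequality (2.4) replaces the calculus of inverse functions and the exceptional-set estimate in Sections 2 and 3 of [RSY₄].
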